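# Primitive groups of degree $n$ containing a permutation with at most $n^{1/4}$ cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guest, Morris, Praeger and Spiga classified the primitive groups containing a permutation with at most four cycles. We allow any number of cycles up to $n^{1/4}$, where $n$ is the degree. For $n>576$, such a group is a product action of alternating, projective or affine groups in their natural actions, or has socle $M_{23}^3$. The threshold is best possible: there are infinitely many further examples with $\lceil n^{1/4}\rceil$ cycles. We also find the sharp bound on the number of factors, and describe the permutations and their cycle lengths.

## 1. Introduction

Write $c(g)$ for the number of cycles of a permutation $g$, including fixed points, and $|g|$ for its order.

### Previous results

The primitive groups containing an element with one cycle were determined by Feit and Jones [6, 12], and those with two cycles by Müller [16]. Guest, Morris, Praeger and Spiga [8, 10] treated $c(g)\le4$, using their study of elements of order at least $n/4$ [9]. Apart from affine groups and a finite list, they found that the socle is $A_m^\ell$ or $\mathrm{PSL}_d(q)^\ell$ in its natural product action, with $\ell\le3$. They also listed the cycle lengths. I know of no previous classification for five or more cycles.

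### New results

Call a primitive group $H$ of degree $r$ **natural** if, up to permutation isomorphism, one of the following holds:

- $H=A_r$ or $S_r$, with $r\ge5$;
- $\mathrm{PSL}_d(q)\le H\le \mathrm{P\Gamma L}_d(q)$, acting on the points of projective space;
- $\mathrm{ASL}_d(q)\le H\le \mathrm{A\Gamma L}_d(q)$, acting on $\mathbb F_q^d$, with $d\ge1$.

Call a primitive group $G$ **standard** if $G\le H\wr S_\ell$ in product action for some $\ell\ge1$, where $H$ is natural, $\operatorname{soc}G=(\operatorname{soc}H)^\ell$, and $H$ is the *component* of $G$. The component is the group induced on one coordinate by the stabiliser of that coordinate in $G$. In particular, an affine group need not be standard.

**Theorem A.** *Let $G$ be a primitive group of degree $n$ containing a permutation with at most $n^{1/4}$ cycles. Then one of the following holds.*

1. *$G$ is standard.*
2. *$\operatorname{soc}G=T^\ell$ in product action of degree $r^\ell$, as in the table below.*
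3. *$G$ is affine and $n\in\{16,25,81,121\}$.*

| $T$ | $\mathrm{PSL}_2(11)$ | $M_{11}$ | $M_{22}$ | $M_{23}$ | $M_{24}$ |
|---|---|---|---|---|---|
| $r$ | 11 | 11 | 22 | 23 | 24 |
| $\ell$ | 1, 2 | 1, 2 | 1 | 1, 2, 3 | 1, 2 |

*Every socle in (2) and every degree in (3) occurs for a nonstandard group.*

**Corollary.** *Let $k\ge5$. A primitive group containing a permutation with at most $k$ cycles is standard, or has degree less than $k^4$, or has socle $M_{23}^3$ and degree $23^3$.*

**The threshold is best possible.** The group $\mathrm{PGL}_4(q)$ is primitive and nonstandard on the $n=(q^2+1)(q^2+q+1)$ two-dimensional $\mathbb F_q$-subspaces of $\mathbb F_{q^4}$. The stabiliser of such a subspace in $\mathbb F_{q^4}^\times$ is $\mathbb F_q^\times$, unless the subspace is one of the $q^2+1$ multiples of $\mathbb F_{q^2}$. So a Singer cycle has one cycle of length $q^2+1$ and $q$ cycles of length $(q+1)(q^2+1)$. Since $q^4<n<(q+1)^4$, it has exactly $\lceil n^{1/4}\rceil$ cycles.

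The next two theorems describe the permutations in standard groups. The case $k=4$ of the first is the bound $\ell\le3$ of [8].

**Theorem B.** *Let $r\ge5$, and let $g\in S_r\wr S_\ell$ have $k$ cycles in the product action. Then $\ell\le1+\log_2k$. For each $\ell$, equality occurs for infinitely many $r$. If $r>2k$, then $g$ lies in the base group.*

Cycle lengths in a direct product of permutations follow from the usual rule:

$$\text{cycles of lengths }a_1,\dots,a_s\text{ give }\frac{a_1\cdots a_s}{L}\text{ cycles of length }L=\operatorname{lcm}(a_1,\dots,a_s).\tag{1}$$

So it remains to describe projective and affine transformations.

**Theorem C.** *Let $V=\mathbb F_q^d$, and let $h$ be a permutation with $k$ cycles, of one of two kinds:*

- *(P) $h\in\mathrm{P\Gamma L}(V)$ acts on the set $\mathbb P(V)$ of points, and $|\mathbb P(V)|\ge16k^2$;*
- *(A) $q$ is prime and $h\in\mathrm{AGL}(V)$ acts on $V$.*

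*In case (P), $h$ is induced by some $x\in\mathrm{GL}(V)$. In case (A), let $x$ be the linear part of $h$. Write $V=V_0\oplus V_1\oplus\dots\oplus V_t$, where $V_1,\dots,V_t$ are the primary components for the non-repeated irreducible factors of the characteristic polynomial of $x$, and $V_0$ is the sum of the others. For $i\geq1$, identify $x|_{V_i}$ with multiplication by $\lambda_i$ on $\mathbb F_{q^{d_i}}$. Then the following hold.*

*(a) Either $|V_0|\le k^4$, or $q$ is prime and $x|_{V_0}$ is a single $2\times2$ Jordan block.*

*(b) We have $t\le1+\log_2k$, and $t\le2$ if $q>k+1$. Each $\langle\lambda_i\rangle\mathbb F_q^\times$ has index at most $k$ in $\mathbb F_{q^{d_i}}^\times$. For $i\ne j$ we have $(q^{\gcd(d_i,d_j)}-1)/(q-1)\le k$.*

*(c) In case (P), put $X_I=\prod_{i\in I}\mathbb F_{q^{d_i}}^\times$ for $I\subseteq\{1,\dots,t\}$. The cycles of $h$ are exactly the following.*

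- *Each $I\neq\emptyset$ gives $|X_I|/(q-1)$ points, in cycles whose length is the order of $(\lambda_i)_{i\in I}$ in $X_I/\mathbb F_q^\times$.*
- *Take a cycle on $\mathbb P(V_0)$, of length $b$ and through $\langle v\rangle$, and write $x^bv=\beta v$. With each $I$ it gives $b|X_I|$ points, in cycles of length $b\cdot\operatorname{lcm}_{i\in I}|\lambda_i^b\beta^{-1}|$.*

*In case (A), $h$ is conjugate to the direct product of an affine map of $V_0$ and the maps $\lambda_i$, except that a map $\lambda_i=1$ may be replaced by a translation. Its cycle lengths are then given by (1).*

For example, for $q$ prime, a unipotent $2\times2$ block together with a Singer cycle gives an infinite family with five cycles on $\mathbb P(V)$. The lengths are $1$, $q$, $(q^{d-2}-1)/(q-1)$, $q^{d-2}-1$ and $q(q^{d-2}-1)$.

**Scope and method.** For a given $k$, I do not list the finitely many groups of degree less than $k^4$. For $k\le8$ they all lie in the library [4]. The proof of Theorem A uses the classification of finite simple groups, through the results quoted below, but no new computer calculation. The basic inequality $c(g)\ge n/|g|$ is used as in [8, 16].

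## 2. Product actions

Call a permutation of $n$ points **light** if it has at most $n^{1/4}$ cycles. A light permutation has order at least $n^{3/4}$. By (1),

$$c(g_1\times\dots\times g_s)\ge c(g_1)\cdots c(g_s),\tag{2}$$

with strict inequality if two of the $g_i$ have even order.

Let $H\le\operatorname{Sym}(\Delta)$ with $|\Delta|=r$, and let $g\in H\wr S_\ell$. The cycles of the image of $g$ in $S_\ell$ express $g$ as a direct product of *factors*. A factor of *length* $t$ acts on $\Delta^t$ and is conjugate to
$$(\delta_1,\dots,\delta_t)\mapsto(\delta_t^h,\delta_1,\dots,\delta_{t-1})$$
for some $h\in H$, called its *label*. Its order is $t|h|$, and its $t$-th power is $h\times\dots\times h$.

Write $\operatorname{meo}$ for the maximum element order. Since $tm\le m^t$ for $m\geq2$, the same description gives

$$\operatorname{meo}(A\wr S_s)\le\operatorname{meo}(A)^s\quad\text{for every finite group }A\ne1.\tag{3}$$

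**Lemma 1.** *Let $r\ge5$, and let $y$ be a factor of length $t\ge2$ with label $h$.*

*(a) We have $c(y)\ge r^{t/2}/t$. Hence $c(y)\ge r/2$ and $c(y)\ge(3^{-1/3}\sqrt r)^t>r^{t/4}$.*

*(b) If $b\ge2$ is an integer with $c(h)\ge b$ and $r\ge b^2+b-1$, then $c(y)\ge b^t$.*

*Proof.* Let $m_j$ be the number of orbits of $\langle h\rangle$ on $\Delta^j$. Then $c(y)\ge m_t/t$. The number $m_j$ is the mean of $\operatorname{fix}(z)^j$ over $z\in\langle h\rangle$. By Cauchy–Schwarz the sequence $1=m_0,m_1,\dots$ is log-convex, so
$$m_t\ge m_2(m_2/m_1)^{t-2}\ge m_2^{t/2}.$$
If $h$ has cycle lengths $a_i$, then $m_2=\sum_{i,j}\gcd(a_i,a_j)\ge r+m_1(m_1-1)$. Since $t^{1/t}\le3^{1/3}<5^{1/4}$, part (a) follows.

In (b) we get $m_2\ge2b^2-1$, which settles $t=2$ because $c(y)$ is an integer. Also
$$m_2/m_1\ge(b^2+b-1)/m_1+m_1-1\ge2b-1/b\ge7b/4,$$
since the middle expression increases over integers $m_1\ge b$. Thus $m_t\ge(7/4)^{t-1}b^t\ge tb^t$ for $t\ge3$. ∎

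**Lemma 2.** *Let $b\ge2$ and $r\ge b^2+b-1$. Suppose that each element of $H$ is an $r$-cycle or has at least $b$ cycles. Then $c(g)\ge b^{\ell-1}$ for all $g\in H\wr S_\ell$.*

*Proof.* Let the factors labelled by $r$-cycles have lengths $t_i$, with sum $s$. If $s>0$, their product has order dividing $r\prod t_i\le2^{s-1}r$. So it has at least $(r/2)^{s-1}\ge b^{s-1}$ cycles. Every other factor, of length $t$ say, has at least $b^t$ cycles by Lemma 1(b). Apply (2). ∎

**Proof of Theorem B.** Lemma 2 with $b=2$ gives the bound, and Lemma 1(a) gives the last assertion.

For equality, choose an integer $z>\ell$ and distinct primes $p_1,\dots,p_{\ell-1}$ in the interval $(z,2z)$. By the Chinese remainder theorem, there are infinitely many $r>2z$ with $z!\mid r$ and $r\not\equiv p_i\pmod{p_j}$ for all $i,j$.

The numbers $r$, $p_i$ and $r-p_i$ are then pairwise coprime. The only case that is not immediate is a prime dividing both $r-p_i$ and $r-p_j$. Such a prime is less than $z$, so it divides $r$ and hence $p_i$, which is impossible. The product of an $r$-cycle with permutations of types $(p_i,r-p_i)$ therefore has exactly $2^{\ell-1}$ cycles. ∎

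## 3. Quoted results

**F1. Reduction** (the O'Nan–Scott theorem [5, Ch. 4]). Every primitive group $G$ lies in some $H\wr S_\ell$ in product action, with $\ell\ge1$, where $H$ is primitive and of one of the following types.

- *Almost simple.*
- *Basic affine:* $H=V\rtimes H_0$, where $H_0$ is irreducible and preserves no nontrivial direct sum decomposition of $V$ over the prime field.
- *Diagonal:* $H=T^s.(\operatorname{Out}T\times S_s)\le\operatorname{Aut}T\wr S_s$, of degree $|T|^{s-1}$, with $T$ nonabelian simple and $s\ge2$.

In the first two cases $H$ is the component of $G$, and $\operatorname{soc}G=(\operatorname{soc}H)^\ell$. For affine $G$, one takes an invariant decomposition with as many summands as possible. Groups with a regular nonabelian normal subgroup $T^\ell$ lie in $\operatorname{Hol}(T)\wr S_\ell$, so they fall under the third case.

**F2. One or two cycles** ([6, 12] and [16, Thm 3.3]). Let $H$ be almost simple or basic affine, of degree $r$, and not natural. If $h\in H$ is light and $c(h)\le2$, then one of the following holds.

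| socle | $r$ | cycle type of $h$ |
|---|---|---|
| $\mathrm{PSL}_2(11)$ or $M_{11}$ | 11 | $(11)$ |
| $M_{22}$ | 22 | $(11,11)$ |
| $M_{23}$ | 23 | $(23)$ |
| $M_{24}$ | 24 | $(1,23)$, $(3,21)$, $(12,12)$ |
| $2^4$ | 16 | $(2,14)$, $(4,12)$, $(8,8)$ |
| $5^2$ | 25 | $(5,20)$ |

For $r=11$ and $r=23$, the group $H$ is simple.

For a nonabelian simple group $T$, put $\mu=\mu(T)=\operatorname{meo}(\operatorname{Aut}T)$. Let $P(T)$ be the least index of a proper subgroup. For groups of Lie type, $P(T)$ is tabulated in [9, Table 4], and $\rho$ denotes the untwisted rank.

**F3. Classical groups** ([9, Thm 2.16]). If $T\ne\mathrm{PSL}_2(4)$ is a simple classical group over $\mathbb F_q$, then $\mu\le q^{\rho+1}/(q-1)$. Here $A_6$ is regarded as $\mathrm{PSL}_2(9)$. Moreover:

- $\mu(\mathrm{PSL}_d(q))=(q^d-1)/(q-1)$ unless $(d,q)=(2,4)$ or $(3,2)$;
- $\mu(\mathrm{PSU}_4(q))=q^3+1$ for $q>2$.

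**F4. Small groups** ([1]). Let $T$ be sporadic, or one of ${}^2F_4(2)'$, $G_2(3)$, $G_2(4)$. Then $\mu\le119$ and $\mu^3<|T|$. If $P(T)\le476$, then either $\mu<27$, or $T\in\{HS,McL,Co_3\}$ with $\mu=30$ and $P(T)\ge100$.

**F5. The other exceptional groups.** Over $\mathbb F_q$ these satisfy $\mu<q^\kappa$, $P(T)>q^\pi$ and $|T|>q^{2\pi}$, with the following values.

| $T$ | ${}^2B_2$ | ${}^2G_2$ | $G_2$ | ${}^3D_4$ | $F_4,{}^2F_4$ | $E_6,{}^2E_6$ | $E_7,E_8$ |
|---|---|---|---|---|---|---|---|
| $\kappa$ | $3/2$ | $2$ | $15/4$ | $27/4$ | $7$ | $10$ | $20$ |
| $\pi$ | $2$ | $3$ | $5$ | $9$ | $10$ | $16$ | $27$ |

The values of $\kappa$ come from $\mu\le|\operatorname{Out}T|\operatorname{meo}(T)$ and the following bounds on $\operatorname{meo}(T)$.

- For ${}^2B_2$ it is $q+\sqrt{2q}+1$, and for ${}^2G_2$ it is at most $2q$ [11, Ch. XI]. For ${}^2B_2(8)$ and ${}^2B_2(32)$ we use $\mu=15$ and $\mu=41$ instead [1].
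- For $G_2$, ${}^3D_4$, $F_4$, $E_6$ and ${}^2E_6$, the known lists of element orders [3, 7, 18] give $\operatorname{meo}(T)\le2q^\rho$. Also ${}^2F_4(q)\le F_4(q)$.
- For $E_7$ and $E_8$, semisimple elements have order at most $(q+1)^8$, and unipotent elements have order at most $q^5$ [17].

Since $4\kappa\le3\pi$, all these groups satisfy

$$\mu^4<P(T)^3\quad\text{and}\quad\mu^8<|T|^3.\tag{4}$$

**F6. Affine groups** ([10, Thm 1.3]). Let $H$ be basic affine of degree $r$, not natural, with $\operatorname{meo}(H)\ge r/4$. Then $r\le64$ or $r\in\{81,121,169\}$. If $r=81$, then $H$ is a $\{2,3,5\}$-group.

We also use Aschbacher's theorem [13, Thm 1.2.1]. It says that a core-free maximal subgroup of an almost simple group with socle $\mathrm{PSL}_d(q)$ lies in one of the geometric classes $\mathcal C_1,\dots,\mathcal C_8$ or in the class $\mathcal S$ of almost simple irreducible groups. For $d\le12$ these subgroups are listed in [2, Ch. 8].

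## 4. Almost simple groups

**Proposition 3.** *An almost simple primitive group that is not natural has no light element with three or more cycles.*

*Proof.* Suppose that $h$ is such an element, and put $c=c(h)$. Let $T$ be the socle and $r$ the degree. Then

$$c^4\le r\le c\mu,\qquad\text{so}\qquad27\le c^3\le\mu\quad\text{and}\quad P(T)\le r\le\mu^{4/3}.\tag{5}$$

**Sporadic and exceptional groups.** The groups in F5 are excluded by (4). For those in F4 we get $c\le4$ and $r\le476$. Hence $\mu=30$, $c=3$ and $r\le90<P(T)$, a contradiction.

**Alternating groups.** Let $T=A_m$. Since $\mu\ge27$, we have $m\ge10$. Also $\mu\le3^{m/3}$, because $a\le3^{a/3}$ for each cycle length $a$.

If $m=10$, then $\mu=30$ and $r\le90$. If $m\ge11$, then $r\le3^{4m/9}$. In both cases $r<\frac12\binom m{\lfloor m/2\rfloor}$. By [5, Thm 5.2A], the action is therefore on $j$-subsets, with $2\le j<m/2$.

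Put $b=\lfloor m/2\rfloor$, $i=\lfloor j/2\rfloor$ and $B=\binom bi$, so that $B\ge b\ge5$. Choose $\tau\in S_m$ with $\tau^2=1$ and $\tau h\tau=h^{-1}$. Every element of $\tau\langle h\rangle$ squares to $1$. It therefore stabilises each of $b$ disjoint pairs, and so fixes at least $B$ subsets of size $2i$.

The mean number of fixed $2i$-subsets over this coset equals the number of $\tau$-invariant $\langle h\rangle$-orbits on $2i$-subsets. So there are at least $B$ orbits on $2i$-subsets. The number of orbits of a group on $j$-subsets is nondecreasing for $j\le m/2$ (Livingstone–Wagner [15]). Hence $c\ge B$. But
$$r\le\binom{2b+1}{2i+1}=(2b+1)B\prod_{s=1}^i\frac{2b+1-2s}{2s+1}\le(2b+1)B^2<B^4,$$
contradicting (5).

**Nonlinear classical groups.** We use F3.

If $\rho=2$, then (5) gives $q\ge5$, $c\le q-1$ and $r\le q^3$. But $P(T)>q^3$ unless $T=\mathrm{PSU}_3(5)$. In that case $\mu\le31$, so $81\le r\le93$. This is impossible, since the maximal subgroups of $T$ have index $50$ or at least $126$.

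If $\rho=3$, then $q\ge3$ and $\mu<(q+1)^3$, so $c\le q$. For $\mathrm{PSU}_4(q)$ this gives $r\le q(q^3+1)<(q+1)(q^3+1)=P(T)$. For $\mathrm{PSp}_6(q)$ and $\Omega_7(q)$ it gives $r<q^5<P(T)$.

If $\rho\ge4$, then $P(T)\ge(q^\rho+1)(q^{\rho-1}-1)/(q-1)$. Thus $c\ge r/\mu>(q^{\rho-1}-1)/q$, and so $c\ge q^{\rho-2}$. Then $c^3>q^{\rho+1}\ge\mu$, contradicting (5).

**Linear groups.** Let $T=\mathrm{PSL}_d(q)$, and let $K$ be a point stabiliser in $T$. Here $\mu=(q^d-1)/(q-1)$ and $|T|>q^{d^2-2}$. For $d\le4$ we read the possibilities for $K$ from [2].

*Case $d=2$.* Here $q\ge27$. Put $\delta=\gcd(2,q-1)$. If $K=\mathrm{PGL}_2(q_0)$ with $q=q_0^2$, then $q_0\ge7$ and $r=q_0(q+1)/\delta$. So $c\ge(q_0+1)/2$. Otherwise $|K|\le\max\{60,2(q+1)/\delta\}$, so $r\ge q(q+1)/5$ and $c\ge q/5$. Either way $c^3>q+1=\mu$.

*Case $d=3$.* As for $\rho=2$ above, $q\ge5$ and $r\le q^3$. But either $K$ is the stabiliser of a point–line pair, or $|K|\le q^4$. In both cases $r>q^3$.

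*Case $d=4$.* As for $\rho=3$ above, $q\ge3$ and $r\le q\mu$. A stabiliser in $\mathcal C_1$ gives $r\ge(q^2+1)(q^2+q+1)>q\mu$. Any other stabiliser that is not of symplectic type has $|K|\le q^8$, so $r>q^6>q\mu$.

For symplectic type, $r=q^2(q^3-1)/\gcd(2,q-1)$, which exceeds $q\mu$ unless $q=3$. Then $r=117$, $\mu=40$ and $c=3$, so $|h|\in\{39,40\}$. However, $117$ is not a sum of three divisors of $40$, and $\operatorname{Aut}\mathrm{PSL}_4(3)$ has no element of order $39$ [1].

*Case $d\ge5$.* For a stabiliser in $\mathcal C_1$, the degree is at least the number of $2$-subspaces. This exceeds $q^{d-3}\mu$, so $c^3>q^{3d-9}>\mu$.

In all other cases $|K|\le q^{d(d+1)/2}$. For $\mathcal C_2,\dots,\mathcal C_8$ this follows from the structure given in [13, Ch. 4]. For $\mathcal S$ it follows from Liebeck's theorem [14], which says that the stabiliser has order less than $q^{3d}$ or has socle $A_{d+1}$ or $A_{d+2}$. Hence
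$$r>q^{d(d-1)/2-2}>q^{4d/3}>\mu^{4/3},$$
contradicting (5). ∎

## 5. Diagonal groups

**Proposition 4.** *A diagonal group has no light element.*

*Proof.* We first check that $\mu^8<|T|^3$ unless $T\cong\mathrm{PSL}_2(q)$ with $q\in\{5,7,9,11,13\}$.

- Sporadic and exceptional groups are covered by F4 and (4).
- For $A_m$ with $m\ge7$, we have $\mu^3\le3^m<|T|$.
- For classical groups with $\rho\ge3$, two opposite unipotent subgroups meet trivially. So $|T|>q^{\rho(\rho+1)}\ge\mu^3$.
- For $\rho=2$ and $q\ge3$, we have $|T|>q^7$ and $\mu\le3q^2/2$.
- For $\mathrm{PSL}_2(q)$ the inequality reads $\gcd(2,q-1)^3(q+1)^5<q^3(q-1)^3$. This holds for $q=8$ and for $q\ge16$.

Let $h$ be an element of the diagonal group of degree $r=|T|^{s-1}$. By (3), $|h|\le\mu^s$. If $\mu^8<|T|^3$, then $\mu^s<|T|^{3s/8}\le r^{3/4}$, so $h$ is not light.

For the five remaining groups, $\mu=q+1$ and $\mu^2<|T|$. This gives $\mu^s<r^{3/4}$ when $s\ge3$.

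Finally let $s=2$, and suppose that $h$ is light. For these five groups $|T|^{1/4}<(q+1)/2$. Thus $c(h)\le(q-1)/2$ and $|h|\ge q(q+1)$. An element interchanging the two copies of $T$ has order at most $2(q+1)$. So $h=(y_1,y_2)$, where $y_1$ and $y_2$ lie in the same coset of $T$ in $\operatorname{Aut}T$ and have orders $q$ and $q+1$. For $q=9$ there is no element of order $9$. For prime $q$, elements of order $q$ are inner and elements of order $q+1$ are not. ∎

## 6. Affine groups

The first lemma is an elementary version of an estimate obtained in [8] from Lang's theorem.

**Lemma 5.** *Let $y\in\mathrm{\Gamma L}_d(q)$, with $d\ge2$, induce a field automorphism of order $e$, and write $q=q_0^e$. Then the order of $y$ modulo scalars is at most $e(q_0^d-1)/(q_0-1)$. If $e\ge2$ and $R\ge\max\{16,q^{d-1}\}$, this bound is less than $4\sqrt R$.*

*Proof.* The linear map $y^e$ commutes with $y$, so its minimal polynomial has coefficients in $\mathbb F_{q_0}$. The algebra $\mathbb F_{q_0}[y^e]$ therefore has at most $q_0^d$ elements. Its unit group modulo $\mathbb F_{q_0}^\times$ has order at most $(q_0^d-1)/(q_0-1)$. This proves the bound.

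The bound is less than $2eR^{1/e}$. This is a convex function of $e\in[2,\log_2R]$, and it is at most $4\sqrt R$ at both endpoints. ∎

Let $h\in\mathrm{AGL}_a(q)$, in characteristic $p$. Let $x$ be its linear part, and let $\omega$ be the order of $x$ modulo scalars. If $1$ is not an eigenvalue of $x$, then $h$ has a fixed point and $|h|=|x|$. If $1$ is an eigenvalue, then $|x|=\omega$. Thus

$$|h|\le\begin{cases}(q-1)\omega&\text{if $1$ is not an eigenvalue of }x,\\ p\,\omega&\text{otherwise.}\end{cases}\tag{6}$$

**Proposition 6.** *A basic affine group of degree $r\ge625$ that has a light element is natural.*

*Proof.* Suppose that $H=V\rtimes H_0$ is not natural and that $h\in H$ is light. Choose $q$ maximal such that $H_0\le\mathrm{\Gamma L}_a(q)$, where $r=q^a$. Then $a\ge2$, and $H_0$ does not contain the perfect group $\mathrm{SL}_a(q)$.

We have $|h|\ge r^{3/4}>4\sqrt r$ and $\mathrm{A\Gamma L}_a(q)\le\mathrm{P\Gamma L}_{a+1}(q)$. By Lemma 5, $h\in\mathrm{AGL}_a(q)$. With $x$ and $\omega$ as above, (6) gives

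$$|h|\ge q^{3a/4},\qquad\omega\ge q^{3a/4-1}.\tag{7}$$

The projective image $\bar H_0$ lies in a core-free maximal subgroup $M$ of $\bar H_0\,\mathrm{PSL}_a(q)$. Since $H$ is basic and $q$ is maximal, $M$ is not in $\mathcal C_1$, $\mathcal C_2$ or $\mathcal C_3$. We contradict (7) for every other class, using [2] when $a\le4$. When convenient we regard $h$ as a matrix of size $a+1$.

**Dimension $2$.** Here $q\ge25$, and $M\cap\mathrm{PGL}_2(q)$ lies in $S_4$, $A_5$ or a subfield group $\mathrm{PGL}_2(q_0)$.

In the first two cases, $|h|\le5\max\{q-1,p\}<q^{3/2}$. If $q\ge q_0^3$, then $\omega\le q_0+1<q^{1/2}$. If $q=q_0^2$, then all eigenvalues of $h$ lie in $\mathbb F_q$, and its unipotent part has order dividing $q_0$. So $|h|\le(q-1)q_0<q^{3/2}$.

**Dimension $3$.** Here $q\ge9$. The group $M\cap\mathrm{PGL}_3(q)$ is a subfield, unitary or orthogonal group, or lies in $3^2{:}\mathrm{SL}_2(3)$, or has socle $\mathrm{PSL}_2(7)$ or $A_6$. In each case $\omega\le q+\sqrt q+1<q^{5/4}$.

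**Dimension $4$.** Here $q\ge5$. A subfield or unitary group over $\mathbb F_{q_0}$ gives $\omega\le q_0^4/(q_0-1)<q^2$. The group $2^4.S_6$ in $\mathcal C_6$ gives $\omega\le12$. So do the members of $\mathcal S$, whose socles are $\mathrm{PSL}_2(7)$, $A_7$ and $\mathrm{PSU}_4(2)$.

Otherwise $x$ is a similarity of a nondegenerate bilinear form, with multiplier $\lambda\in\mathbb F_q^\times$. Its eigenvalues are then permuted by $\alpha\mapsto\lambda/\alpha$. If they all lie in $\mathbb F_{q^2}$, then $|h|\le(q^2-1)q<q^3$, since the unipotent part of $h$ has order dividing $q$.

If an eigenvalue $\alpha$ has degree $3$ or $4$, then $\lambda/\alpha$ is a Galois conjugate of $\alpha$ different from $\alpha$. The field automorphism taking $\alpha$ to $\lambda/\alpha$ has order $2$. So the degree is $4$ and $\alpha^{q^2+1}=\lambda$. Then $|h|=|x|\le(q^2+1)(q-1)<q^3$.

**Dimension $a\ge5$, geometric classes.** From $q^a\ge625$ one obtains

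$$q^{3a/4-1}>\max\Big\{45,\ \frac{q^{\lfloor a/2\rfloor+1}}{q-1}\Big\}.\tag{8}$$

For the second bound, use $q-1>\sqrt q$ when $q\ge3$, and $a\ge10$ when $q=2$. Put $N_b=(q^b-1)/(q-1)$. Then $N_b<q^b$, and $N_b<q^{b-1/2}$ if $q\ge3$.

*Classes $\mathcal C_5$ and $\mathcal C_8$.* Subfield and unitary groups give $\omega\le q^{a/2}<q^{3a/4-1}$. Symplectic and orthogonal groups are excluded by F3 and (8).

*Class $\mathcal C_6$.* Here $a=s^m$ for a prime $s$ dividing $q-1$, and the image of $x$ lies in $s^{2m}.\mathrm{Sp}_{2m}(s)$. So $\omega\le s\cdot s^{2m}<qa^2\le q^{3a/4-1}$. The last inequality holds because $q\ge11$ for $a=5$, $q\ge8$ for $a=7$, and $q\ge3$ for $a\ge8$.

*Class $\mathcal C_7$.* Here $a=b^s$ with $b\ge3$ and $s\ge2$, and $\omega\le N_b^s$ by (3). If $a=9$, then $q\ge3$ and $\omega<q^5$. Otherwise $bs\le3a/4-1$, and again (7) fails.

*Class $\mathcal C_4$.* Here $x=x_1\otimes x_2$, with dimensions $2\le a_1<a_2$. So $\omega\le N_{a_1}N_{a_2}$, and $a_1+a_2\le a/2+2$. This contradicts (7) when $q\ge3$ and $a\ge8$, and when $q=2$ and $a\ge12$.

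The case $(a,q)=(10,2)$ contradicts the maximality of $q$, since $\mathrm{GL}_2(2)\otimes\mathrm{GL}_5(2)\le\mathrm{\Gamma L}_5(4)$. For $a=6$ and $q\ge4$ we have $N_2N_3<q^{7/2}$.

For $(a,q)=(6,3)$, (7) gives $\omega\ge47$, so $x_1$ and $x_2$ have projective orders $4$ and $13$. Each eigenvalue of $x$ is then an element of $\mathbb F_9\setminus\mathbb F_3$ times an element of $\mathbb F_{27}$, and so is not $1$. By (6), $|h|\le104<3^{9/2}$.

**Dimension $a\ge5$, class $\mathcal S$.** Let $S=\operatorname{soc}M$, so that $\omega\le\mu(S)$.

For $a\le12$, the tables of [2] show that $S$ is one of the following:

- $\mathrm{PSL}_3(q)$ with $a=6$;
- $\mathrm{PSL}_3(q^2)$ with $a=9$;
- $\mathrm{PSL}_b(q)$ with $3\le b\le5$ and $a=10$;
- one of finitely many small groups, the largest being $Suz$, all with $\mu(S)\le40$ by [1].

Each is excluded by (8).

For $a\ge13$ it suffices to prove $\mu(S)\le q^{2a/3}$. Note that $q^{2a/3}>\max\{400,a^2\}$. This disposes of the groups in F4, of $A_m$ with $m\le8$, and of the exceptions in the Landazuri–Seitz table [13, Table 5.3.A]. If $S=A_m$ with $m\ge9$, then $m\le a+2$ by [13, Prop. 5.3.7]. So $\mu(S)\le3^{(a+2)/3}<2^{2a/3}$.

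Now let $S$ be of Lie type over $\mathbb F_u$, of rank $\rho$. Suppose first that $p\nmid u$. For classical $S$, the Landazuri–Seitz bounds give $a\ge(u^\rho-1)/2$, so $\mu(S)\le2u^\rho\le4a+2$. For exceptional $S$ they give $a\ge u^{\kappa/2}$, with $\kappa$ as in F5. In both cases $\mu(S)\le a^2$.

Suppose finally that $p\mid u$. The representation is absolutely irreducible and is not realisable over a proper subfield. By [13, Prop. 5.4.6 and Remark 5.4.7], there is an integer $e\ge1$ with
$$u\le q^e\quad\text{and}\quad a\ge R^e.$$
Here $R$ is the least degree of a nontrivial projective representation of $S$ in characteristic $p$, given in [13, Table 5.4.C].

For classical $S$ we claim that $e\rho\le a/2$. This is clear when $R\ge2\rho$. Otherwise $S$ is $\mathrm{PSL}_b(u)$ or $\mathrm{PSU}_b(u)$, with $R=b=\rho+1$. If $e\ge2$, then $e(b-1)\le b^e/2$. If $e=1$, the definition of $\mathcal S$ excludes the natural module and its twists. Then $a\ge\max\{13,b(b-1)/2\}\ge2\rho$ by [13, Prop. 5.4.11]. This proves the claim, and so
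$$\mu(S)\le2u^\rho\le q^{a/2+1}\le q^{2a/3}.$$

For the seven columns of F5 we have $R\ge4,7,6,8,25,27,56$ respectively. In each case $e\kappa\le\frac23\max\{13,R^e\}\le2a/3$. So $\mu(S)\le q^{2a/3}$ again. ∎

**Proposition 7.** *Let $H$ be basic affine of degree $r$ and not natural. If $h\in H$ is light and $c(h)\ge3$, then $c(h)=3$ and one of the following holds:*

- *$r=81$ and $|h|$ is even;*
- *$r=121$ and $|h|$ divides $110$.*

*Proof.* By Proposition 6, $81\le r<625$, so $c(h)\le4$. By F6, $r\in\{81,121,169\}$, and hence $c(h)=3$.

If $r=81$, then $|h|\ge27$. In $\mathrm{AGL}_4(3)$, a $3$-element has order at most $9$, and an element of order $5$ has centraliser of order $80$. Since $H$ is a $\{2,3,5\}$-group, $|h|$ is even.

Let $r=p^2$ with $p\in\{11,13\}$. By Dickson's classification of the subgroups of $\mathrm{PGL}_2(p)$, the group $\bar H_0$ is $A_4$, $S_4$ or $A_5$. For $p=13$ the group $A_5$ does not occur, so (6) gives $|h|\le52<169/3$, a contradiction.

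For $p=11$ we have $|h|\ge41$. If $x$ were irreducible, then $\omega\mid12$, so $\omega\le4$ and $|h|\le40$. As $x$ is semisimple, it is therefore diagonalisable, and $|h|$ divides $110$. ∎

## 7. Proof of Theorem A

Let $G\le H\wr S_\ell$ be as in F1, with $H$ of degree $r$. Suppose that $G$ is not standard and that $g\in G$ is light. Primitive groups of degree at most $4$ are natural, so $r\ge5$.

By (2), some factor of $g$ is light. By Lemma 1(a), every light factor has length one, and so is a light element of $H$. By Proposition 4, $H$ is almost simple or basic affine. It is not natural, since $G$ is not standard. By Propositions 3 and 7, either $H$ appears in F2, or $H$ is affine of degree $81$ or $121$. It remains to bound $\ell$.

**Degrees $11$ and $23$.** Here $H\le A_r$, so every element of $H$ has an odd number of cycles. Lemma 2 with $b=3$ gives $3^{\ell-1}\le r^{\ell/4}$. Thus $\ell\le2$ for $r=11$, and $\ell\le3$ for $r=23$.

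**Degrees $16$ and $81$.** Every light element of $H$ has exactly $r^{1/4}$ cycles and has even order. Hence all factors of $g$ are light, and equality holds in (2). This forces $\ell=1$.

In the remaining cases, let $g$ have $s$ light factors, and let $\gamma$ be the number of cycles of their product. By Lemma 1(a) and the definition of light, every other factor of length $t$ has at least $3^t$ cycles. For $r=121$ it has at least $4^t$.

**Degrees $22$ and $25$.** The light elements all have order $11$ or all have order $20$, respectively. So $\gamma\ge r^{s-1}\ge3^s$ if $s\ge2$. Hence $c(g)\ge2\cdot3^{\ell-1}$, which exceeds $r^{\ell/4}$ for $\ell\ge2$.

**Degree $121$.** The light elements have order dividing $110$, so $\gamma\ge121^{s-1}\ge4^s$ if $s\ge2$. Hence $c(g)\ge3\cdot4^{\ell-1}$, which exceeds $r^{\ell/4}$ for $\ell\ge2$.

**Degree $24$.** We claim that $\gamma\ge4\cdot3^{s-2}$. This is clear for $s\le2$. If $s=3$, then two light factors have the same cycle type, or have types $(3,21)$ and $(12,12)$. So $\gamma\ge12$ by (1). If $s\ge4$, then $\gamma\ge24^s/\operatorname{lcm}(23,21,12)=24^s/1932$, which suffices. Hence $c(g)\ge4\cdot3^{\ell-2}$, which exceeds $24^{\ell/4}$ for $\ell\ge3$.

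**Existence.** The entries of (2) with $\ell=1$, and the affine degrees $16$ and $25$, occur by [6, 16]. The other entries of (2) occur in $T\wr S_\ell$, by taking products of elements with the following cycle types.

| degree | cycle types | number of cycles |
|---|---|---|
| $11^2$ | $(11)\times(1,5,5)$ | 3 |
| $23^2$ | $(23)\times(1,11,11)$ | 3 |
| $23^3$ | $(23)\times(1,11,11)\times(3,5,15)$ | 9 |
| $24^2$ | $(1,23)\times(12,12)$ | 4 |

Finally, consider the nonstandard $2$-transitive groups $\mathbb F_q^2\rtimes(\mathbb F_q^\times\circ\mathrm{SL}_2(5))$ for $q=9$ and $q=11$. For $q=9$, a linear element of order $40$ has type $(1,40,40)$. For $q=11$, in suitable coordinates the group contains $(v,w)\mapsto(v+1,\zeta w)$ with $|\zeta|=5$. This has type $(11,55,55)$. ∎

## 8. Proof of Theorem C

In case (P), put $r=|\mathbb P(V)|$. Then $|h|\ge r/k\ge4\sqrt r$, so $h$ is linear by Lemma 5.

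**Part (c).** In case (P), sort the points according to the set $I$ of indices $i\ge1$ at which their component is nonzero.

The points with zero $V_0$-component and given $I$ form the group $X_I/\mathbb F_q^\times$, on which $h$ acts by multiplication. The points lying over a given $\langle v\rangle\in\mathbb P(V_0)$ are uniquely of the form $\langle v+w\rangle$ with $w\in X_I$. On them, $h^b$ multiplies $w$ by $(\lambda_i^b\beta^{-1})_{i\in I}$. This gives the stated lengths.

In case (A), $h$ is a direct product of affine maps of the $V_i$. Each map with $i\ge1$ and $\lambda_i\ne1$ has a fixed point, and so is conjugate to its linear part.

**Part (b).** In case (P), the nonempty sets $I$ give $k\ge2^t-1$. Each such $I$ also gives
$$k\ge\frac{\prod_{i\in I}(q^{d_i}-1)}{(q-1)\operatorname{lcm}_{i\in I}(q^{d_i}-1)}.$$
Taking $|I|=2$ gives the bound involving $\gcd(d_i,d_j)$. Taking $|I|=3$ gives $k\ge q-1$. The index of $\langle\lambda_i\rangle\mathbb F_q^\times$ is the number of cycles on $\mathbb P(V_i)$.

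In case (A), at most one $\lambda_i$ equals $1$, and for it $d_i=1$. Every other $\lambda_i$ has $1+|\mathbb F_{q^{d_i}}^\times:\langle\lambda_i\rangle|\ge2$ cycles. The product of two of these maps has at least $q^{\gcd(d_i,d_j)}-1$ cycles. All the assertions now follow from (2).

**Part (a).** Assume $V_0\ne0$, and put $d_0=\dim V_0$. Consider the characteristic polynomial of $x|_{V_0}$. Let $D$ be the sum of the degrees of its distinct irreducible factors, and let $m\ge2$ be their largest multiplicity. Every multiplicity is at least $2$, so
$$2D\le d_0-m+2.$$

Let $u$ be the order of the unipotent part of $x|_{V_0}$. Then $u\le p^{\lceil\log_pm\rceil}$, where $p$ is the characteristic. Hence $\log_qu\le(m+1)/2$ always, and $\log_qu\le m/2$ if $q\ge3$ or $m=2$.

The semisimple part generates an algebra of dimension $D$. In case (P), the order of $h$ on $\mathbb P(V_0)$ is therefore at most $u(q^D-1)/(q-1)$.

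In case (A), the order of the affine map of $V_0$ is at most $uq^D$. Indeed, it has the same order as its linear part unless $1$ is an eigenvalue. If $1$ is an eigenvalue, the semisimple part has order at most $q^{D-1}$, and the translation contributes a factor of at most $q$.

In both cases, then,
$$k\ge q^{d_0-D}/u.$$
So $|V_0|\le k^4$ whenever $D+\log_qu\le3d_0/4$. By the estimates above, this inequality holds if $d_0\ge6$. It also holds if $d_0\ge4$ and either $q\ge3$ or $m=2$. For $d_0=3$ and $q\ge3$ it holds because $D=1$ and $u\le q$. Two cases remain.

If $q=2$, $m\ge3$ and $d_0\le5$, then $D=1$. For $d_0=3,4,5$, the permutation induced on $\mathbb P(V_0)$ or $V_0$ has order at most $4,8,8$ respectively. So $k\ge2,2,4$ respectively, and $|V_0|\le k^4$.

If $d_0=2$, then $k\ge q/u$ with $u\in\{1,p\}$. This gives $q^2\le k^4$ unless $u=q=p$. In that case $q$ is prime and $x|_{V_0}$ is a single Jordan block. ∎

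## References

1. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.
2. J. N. Bray, D. F. Holt and C. M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, LMS Lecture Note Series 407, 2013.
3. A. A. Buturlakin, Spectra of finite simple groups $E_6(q)$ and ${}^2E_6(q)$, *Algebra and Logic* 52 (2013).
4. H. J. Coutts, M. Quick and C. M. Roney-Dougal, The primitive permutation groups of degree less than 4096, *Comm. Algebra* 39 (2011).
5. J. D. Dixon and B. Mortimer, *Permutation Groups*, Springer, 1996.
6. W. Feit, Some consequences of the classification of finite simple groups, *Proc. Sympos. Pure Math.* 37 (1980).
7. M. A. Grechkoseeva and M. A. Zvezdina, On spectra of automorphic extensions of finite simple groups $F_4(q)$ and ${}^3D_4(q)$, *J. Algebra Appl.* 15 (2016).
8. S. Guest, J. Morris, C. E. Praeger and P. Spiga, Finite primitive permutation groups containing a permutation having at most four cycles, arXiv:1307.6881.
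9. S. Guest, J. Morris, C. E. Praeger and P. Spiga, On the maximum orders of elements of finite almost simple groups and primitive permutation groups, *Trans. Amer. Math. Soc.* 367 (2015); arXiv:1301.5166.
10. S. Guest, J. Morris, C. E. Praeger and P. Spiga, Affine transformations of finite vector spaces with large orders or few cycles, *J. Pure Appl. Algebra* 219 (2015); numbering as in arXiv:1306.1368.
11. B. Huppert and N. Blackburn, *Finite Groups III*, Springer, 1982.
12. G. A. Jones, Cyclic regular subgroups of primitive permutation groups, *J. Group Theory* 5 (2002).
13. P. Kleidman and M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, LMS Lecture Note Series 129, 1990.
14. M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, *Proc. London Math. Soc.* 50 (1985).
15. D. Livingstone and A. Wagner, Transitivity of finite permutation groups on unordered sets, *Math. Z.* 90 (1965).
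16. P. Müller, Permutation groups with a cyclic two-orbits subgroup and monodromy groups of Laurent polynomials, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 12 (2013); numbering as in the earlier version, arXiv:math/0110060.
17. D. M. Testerman, $A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups, *J. Algebra* 177 (1995).
18. A. V. Vasil'ev and A. M. Staroletov, Recognizability of groups $G_2(q)$ by spectrum, *Algebra and Logic* 52 (2013).
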